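\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iso}{\textnormal{iso}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\clip}{\textnormal{clip}}
\newcommand{\Err}{\textnormal{Err}}
\newcommand{\prp}[1]{\mathcal{P}^{\perp}_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}

\title{Optimal convergence rates for the sparse monotone single index model}
\author{Claude}
\date{Autonomous unpublished manuscript}

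\begin{document}
\maketitle

\begin{abstract}
We study the high-dimensional single index model with a sparse index and an unknown monotone Lipschitz link. Dai, Song, Barber and Raskutti proved that their SOD-SIM algorithm estimates the index at the rate $s^{1/2}\log(np)/n^{1/3}$, and their simulations suggested that the exponent $1/3$ is tight. We show that, under their fixed design assumptions, the minimax rate is instead the parametric rate $\sqrt{s\log(ep/s)/n}$, apart from an identifiability term that cannot be removed. For SOD-SIM itself we improve the bound to $n^{-1/3}+\sqrt{s\log(np)/n}$, and we show that the term $n^{-1/3}$ is needed even for a linear link. Under a standard hardness assumption for noisy XOR equations, no polynomial time method improves this exponent for all fixed designs. For a class of random designs that includes normal mixtures and positive-unlabeled data, SOD-SIM attains the parametric rate, with no additional smoothness of the link and no extra logarithmic factor.
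\end{abstract}

\section{Introduction}
In a monotone single index model, a response $Y\in\R$ depends on features $X\in\R^p$ through
\[\E[Y\mid X]=g_\star(X^\top u_\star),\]
where the link $g_\star$ is non-decreasing and the index $u_\star$ is a unit vector, and both are unknown. We take $g_\star$ to be Lipschitz and $u_\star$ to be sparse.

The link cannot in general be estimated faster than $n^{-1/3}$. The question in this paper is whether the index has to inherit this rate. Dai et al.~\cite{dai} proposed an efficient algorithm, SOD-SIM, and proved a rate of $n^{-1/3}$ in the sample size, up to logarithms, for general designs. They asked whether this rate is tight, and whether a smooth link would improve it. We answer both questions.

\subsection{Examples}
Three kinds of design illustrate the results.

\subsubsection{Example 1: Normal mixtures}
Let $X\sim\sum_k\pi_k\mathcal N(\mu_k,\Sigma_k)$, where $\norm{\mu_k}\le V$ and $c_0I\preceq\Sigma_k\preceq c_1I$. This is the random design of \cite{dai}. It need not be symmetric, so linear estimators of $u_\star$ are in general biased.

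\subsubsection{Example 2: Positive-unlabeled data}
Suppose that a population has features $\mathcal N(0,\Sigma)$, with $c_0I\preceq\Sigma\preceq c_1I$, and binary labels following a monotone Lipschitz single index model. Each observation is drawn either from the whole population or from its positive members, and $Y$ records which. Then $Y$ again follows such a model \cite{dai}. The density of $X$ is the normal density times $h(x^\top u_\star)$, where $h$ is Lipschitz and bounded away from $0$ and $\infty$.

\subsubsection{Example 3: Replicated designs}
In a planned experiment, many observations may share the same feature vector. Arguments that rely on a density for $X$ then do not apply. We will see that these designs can separate what is statistically possible from what efficient algorithms achieve.

\subsection{Prior work}
For Gaussian designs, the index can be estimated at the parametric rate without estimating the link \cite{plan}, and the link can be fitted afterwards \cite{neykov}. Rank methods \cite{han,cavanagh} allow other distributions. They have been analyzed in growing dimension \cite{fan,macai} and under sparsity \cite{hanji,tan}, and gradient methods with kernel or sieve estimates of the link are studied in \cite{khan}. These results use random designs with distributional regularity conditions.

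A second line of work fits the link by isotonic regression, beginning with the Isotron and its variants \cite{kalai,kakade}. In fixed dimension, the least squares index converges at rate at least $n^{-1/3}$ \cite{bdj}. A score estimator is $\sqrt n$-consistent when the link and the design distribution are smooth \cite{bgh}. The closest work to ours is \cite{dai}, whose Theorem~1 bounds the error of SOD-SIM for fixed designs by
\begin{equation}\label{eq:old}
\sqrt2\,r^t+C\left(\eps_n+\frac{s^{1/2}\log(np/\delta)}{n^{1/3}}\right).
\end{equation}
Here $r^t$ is the optimization error and $\eps_n$ is the scale below which the index is not assumed to be identifiable. We know of no earlier improvement of \eqref{eq:old} under the same assumptions.

Computational lower bounds for single index models have concentrated on Gaussian designs and non-monotone links \cite{damian,defilippis}. Ours is closer in spirit to hardness results for learning noisy halfspaces \cite{daniely,dk}.

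\subsection{Our contributions}
\begin{itemize}
\item We give an estimator with error $O(\eps_n+\sqrt{s\log(ep/s)/n})$ for every fixed design allowed in \cite{dai} (Theorem~\ref{thm:main}). Both terms are necessary (Proposition~\ref{prop:minimax}). Its running time is exponential in $s$.
\item We improve \eqref{eq:old} for SOD-SIM to $O(\eps_n+n^{-1/3}+\sqrt{s\log(np)/n})$ (Theorem~\ref{thm:sod}). The term $n^{-1/3}$ is attained with a linear link (Proposition~\ref{prop:sodlb}).
\item For random designs including Examples 1 and 2, we show that SOD-SIM has the optimal error $O(\sqrt{s\log(ep/s)/n})$ (Theorem~\ref{thm:random}).
\item Assuming that noisy XOR equations are hard to solve, we show that no polynomial time estimator improves the exponent $1/3$ over all fixed designs (Theorem~\ref{thm:hard}). This is our only conditional result.
\end{itemize}

\section{Main results}
We observe $\X\in\R^{n\times p}$, with $n,p\ge2$, and
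\begin{equation}\label{eq:model}
\Y=\mu_\star+\Z,\qquad \mu_\star=g_\star(\X u_\star),
\end{equation}
where functions act entrywise on vectors. We write $\norm{\cdot}$ for the Euclidean norm and $\Sp_s$ for the set of $s$-sparse unit vectors. For a failure probability $\delta\in(0,1)$, put
\[D=s\log(ep/s),\qquad \kappa=\sqrt{\frac{D+\log(e/\delta)}{n}}.\]
We allow $s>p$, in which case $s$ is replaced by $p$ in $D$, in Algorithm~\ref{alg} and in \eqref{eq:main}.

\subsection{Algorithms}
For $v\in\R^n$, let $K_v=\{g(v):g\text{ non-decreasing}\}$, and let $\iso_v$ be the projection onto this convex cone. The residual $w-\iso_v(w)$ has non-positive inner product with every element of $K_v$. It also sums to zero on each level set of $\iso_v(w)$ \cite{rwd}.

We first recall SOD-SIM \cite{dai}. Let $\Psi_s$ keep the $s$ entries of largest magnitude, and let $\prp u=I-uu^\top$. With step size $\eta$, the iterates are the unit vectors
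\begin{equation}\label{eq:sod}
u_0\propto\Psi_s\big(\X^\top(\Y-\bar Y\one)\big),\qquad
u_{t+1}\propto\Psi_s\Big(u_t+\frac\eta n\prp{u_t}\X^\top\big(\Y-\iso_{\X u_t}(\Y)\big)\Big).
\end{equation}
If the first vector vanishes, we take $u_0=e_1$.

Our new estimator never applies isotonic regression to the responses. It regresses one candidate index on another:
\[a(u,u')=\X u'-\iso_{\X u}(\X u'),\qquad \mathcal T(u,u')=n^{-1}\inner{a(u,u')}{\Y}.\]
A large value of $\mathcal T(u,u')$ is evidence against $u$. Since this statistic is linear in $\Y$, it carries no nonparametric estimation error.

Fix $\lambda\in(0,1]$ and put $\rho_t=2^{1-t}$. For each support of size $s$, choose in advance a maximal $\lambda\rho_t$-separated set of unit vectors on that support. Let $\mathcal N_t$ be the union of these sets. Algorithm~\ref{alg} compares nearby points of these nets, following the principle of estimation by tests due to Le Cam and Birg\'e \cite{birge}.

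\begin{algorithm}[ht]
\caption{Nested tournament for the single index model}\label{alg}
\begin{algorithmic}
\State \textbf{Initialize:} any $u_0\in\Sp_s$.
\For{$t=0,1,2,\dots$}
\State Collect the candidates $\mathcal C_t=\{u\in\mathcal N_t:\norm{u-u_t}\le2\rho_t\}$.
\State Choose $u_{t+1}\in\argmin_{u\in\mathcal C_t}\max_{u'\in\mathcal C_t}\mathcal T(u,u')$.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Convergence guarantees for fixed design $\X$}
\subsubsection{Assumptions}
\paragraph{Assumptions on the signal}
These are the conditions of \cite{dai}. For some $s_\star\le s$,
\begin{equation}\label{eq:signal}
g_\star\text{ is non-decreasing and $L$-Lipschitz},\qquad |g_\star|\le B,\qquad u_\star\in\Sp_{s_\star}.
\end{equation}
For some $0<\alpha\le\beta$ and $\eps_n>0$, the design satisfies
\begin{align}
\norm{\X d}^2&\le\beta n&&\text{for all }d\in\Sp_{2s+s_\star},\label{eq:eig}\\
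\dist(\mu_\star,K_{\X u})^2&\ge\alpha L^2n\norm{u-u_\star}^2&&\text{for all }u\in\Sp_s\text{ with }\norm{u-u_\star}\ge\eps_n.\label{eq:ID}
\end{align}

\paragraph{Assumptions on the noise}
We need only
\begin{equation}\label{eq:noise}
\E e^{\inner v\Z}\le e^{\sigma^2\norm v^2/2}\quad\text{for all }v\in\R^n.
\end{equation}
This follows from the independent subgaussian noise assumed in \cite{dai}.

\subsubsection{Convergence guarantees for the estimation of $u_\star$}
\begin{theorem}\label{thm:main}
Assume \eqref{eq:model} and \eqref{eq:signal}--\eqref{eq:noise}, where $B=\infty$ is allowed. Run Algorithm~\ref{alg} with $\lambda\le\alpha/(64\beta)$. With probability at least $1-\delta$, for all $t\ge0$,
\begin{equation}\label{eq:main}
\norm{u_t-u_\star}\le2^{1-t}+10\eps_n+\frac{600\,\sigma\sqrt\beta}{\alpha L}\sqrt{\frac{2s\log\frac{7ep}{\lambda s}+\log\frac4\delta}{n}}.
\end{equation}
\end{theorem}

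For constant $\lambda$, the statistical error is $O(\eps_n+\kappa)$, and we may take $s=s_\star$. The algorithm does not use $L$, $\sigma$ or $\eps_n$. If $\alpha/\beta$ is unknown, the choice $\lambda=1/n$ is valid for large $n$ and costs a logarithm. Each iteration needs at most $(7ep/(\lambda s))^{2s}$ isotonic regressions, and $O(\log n)$ iterations suffice.

For SOD-SIM we use the tuning conditions of \cite{dai},
\begin{equation}\label{eq:tuning}
0<\eta\le\frac1{L\beta},\qquad\frac s{s_\star}\ge c_s>\frac1{(\alpha\eta L)^2},
\end{equation}
and we write
\[r=\left(\frac{1-\alpha\eta L}{1-\sqrt{s_\star/s}}\right)^{1/2}<1,\qquad
\Delta_n=\left(\frac{\sigma^2B}n\right)^{1/3}+\sigma\sqrt{\frac{s\log(np)+\log(1/\delta)}n}.\]

\begin{theorem}\label{thm:sod}
Assume \eqref{eq:model} and \eqref{eq:signal}--\eqref{eq:tuning}. With probability at least $1-\delta$, the SOD-SIM iterates satisfy
\[\norm{u_t-u_\star}\le\sqrt2\,r^t+C(\eps_n+\Delta_n)\quad\text{for all }t\ge0,\]
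where $C$ depends only on $\alpha,\beta,L,\eta,c_s$.
\end{theorem}

In contrast with \eqref{eq:old}, the term $n^{-1/3}$ is not multiplied by the sparsity or by a logarithm. Consistency now requires $s\log(np)=o(n)$, in place of $s\log^2(np)=o(n^{2/3})$. If $p\ge s^{1+c}$ for a constant $c>0$, then $\Delta_n$ has order $n^{-1/3}+\kappa$, as one sees by treating $s\le n^{1/4}$ and $s>n^{1/4}$ separately.

\subsubsection{Convergence guarantee for the estimation of $g_\star$}
\begin{proposition}\label{prop:pred}
In the setting of Theorem~\ref{thm:sod}, with probability at least $1-\delta$ and for all $t\ge0$,
\[n^{-1/2}\norm{\iso_{\X u_t}(\Y)-\mu_\star}\le L\sqrt{2\beta}\,r^t+C'(\eps_n+\Delta_n),\]
where $C'$ depends only on $\alpha,\beta,L,\eta,c_s$.
\end{proposition}

\subsection{Convergence guarantees with random design $\X$}
\subsubsection{Assumptions}
Let the rows of $\X$ be independent copies of $X$, and let \eqref{eq:noise} hold conditionally on $\X$. We assume that there are constants $M,\tau,\nu>0$ such that $g_\star(\tau)-g_\star(-\tau)\ge\nu$ and, for all $a,b\in\Sp_{2s+s_\star}$:
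\begin{itemize}
\item[(R1)] $\PP\{|X^\top a|>t\}\le2e^{-t^2/M^2}$ for all $t\ge0$.
\item[(R2)] The function $\psi_{a,b}(t)=\E[X^\top b\mid X^\top a=t]$ is locally Lipschitz, with $|\psi_{a,b}(t)|\le M(1+|t|)$ and $|\psi_{a,b}'(t)|\le M(1+t^2)$ almost everywhere.
\item[(R3)] If $a\perp b$, then $(X^\top a,X^\top b)$ has a density that is at least $1/M$ on $[-\tau-2,\tau+2]\times[-2,2]$.
\end{itemize}
We call these conditions (R). Section~\ref{app:examples} verifies them for Examples 1 and 2 when $\textnormal{Var}(g_\star(X^\top u_\star))$ is bounded below. In particular, they follow from the random design assumptions of \cite{dai}.

\subsubsection{Convergence guarantees}
\begin{proposition}\label{prop:ID}
Assume (R) and $\kappa\le1$. There are constants $\alpha,\beta,C$, depending only on $M,\tau,\nu,L$, such that with probability at least $1-\delta$, conditions \eqref{eq:eig} and \eqref{eq:ID} hold with
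\[\eps_n=C\kappa^2\log(e/\kappa),\]
simultaneously for all $u_\star\in\Sp_{s_\star}$.
\end{proposition}

Up to logarithms, this $\eps_n$ is the square of the one obtained in \cite[Proposition 2]{dai}.

\begin{theorem}\label{thm:random}
Assume \eqref{eq:model}, \eqref{eq:signal}, \eqref{eq:noise} and (R), and let \eqref{eq:tuning} hold with $\alpha,\beta$ from Proposition~\ref{prop:ID}. With probability at least $1-\delta$, the SOD-SIM iterates satisfy
\[\norm{u_t-u_\star}\le\sqrt2\,r^t+C\sqrt{\frac{s\log(ep/s)+\log(e/\delta)}n}\quad\text{for all }t\ge0,\]
where $C$ depends only on $M,\tau,\nu,L,B,\sigma,\eta,c_s$.
\end{theorem}

The link may have kinks and flat pieces, and no sample splitting is needed.

\subsection{Lower bounds}
Neither statistical term in Theorem~\ref{thm:main} can be improved.

\begin{proposition}\label{prop:minimax}
(a) Let $2\le s_\star\le p$, let $\X$ satisfy \eqref{eq:eig}, let $g_\star$ be a known $L$-Lipschitz link, and let $\Z\sim\mathcal N(0,\sigma^2I)$. For a universal $c>0$, every estimator $\hat u$ satisfies
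\[\sup_{u_\star\in\Sp_{s_\star}}\PP\left\{\norm{\hat u-u_\star}\ge c\min\Big(1,\frac\sigma{L\sqrt\beta}\sqrt{\frac{s_\star\log(ep/s_\star)}n}\Big)\right\}\ge0.15.\]
(b) Let $p=s=s_\star=2$, let $1/h$ be an even integer, and let $n$ be a multiple of $2/h$. There are a design, a link, and two indices at distance at least $h/2$ that give the same $\mu_\star$. Both satisfy \eqref{eq:signal}--\eqref{eq:ID} with universal constants and $\eps_n=2h$.
\end{proposition}

By Proposition~\ref{prop:ID}, there are designs for which every $u_\star$ in part (a) satisfies \eqref{eq:ID} with $\eps_n$ of smaller order than $\kappa$, whenever $\kappa\to0$. So (a) is a lower bound within our model. Next we show that a smooth link does not help SOD-SIM for fixed designs.

\begin{proposition}\label{prop:sodlb}
For infinitely many $n$ there is an instance with $p=2$, $u_\star=e_1$ and $\Z\sim\mathcal N(0,I)$ that has the following properties. The link is smooth, and is the identity on an interval containing all $X_i^\top u_\star$. Conditions \eqref{eq:signal}--\eqref{eq:ID} hold with universal constants and $\eps_n=O(1/n)$. With probability tending to one, for every $s\ge2$, every $\eta>0$ and every starting point, the SOD-SIM iterates satisfy
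\[\limsup_{t\to\infty}\norm{u_t-u_\star}\ge cn^{-1/3},\]
where $c>0$ is universal.
\end{proposition}

Finally we ask whether another efficient method could do better. In the \emph{noisy XOR problem} of a given arity, $x$ is uniform on $\{\pm1\}^q$. We are given $m$ independent uniformly random subsets $C_j\subset[q]$ of that size, with labels $b_j=\prod_{i\in C_j}x_i$ that are independently flipped with probability $1/10$.

\paragraph{XOR hypothesis}
\emph{For every integer $J\ge3$ there is an odd arity, at least $3$, for which no randomized polynomial time algorithm recovers $x$ from $m=q^J$ equations with probability at least $1/2$ for all large $q$.}

\medskip
This is a weak form of a standard conjecture, also called sparse learning parity with noise, which goes back to \cite{feige,alekhnovich}. For arity $k$, the known polynomial time algorithms need about $q^{k/2}$ equations; see \cite{fpv,mao} for evidence that this is necessary. As usual in reductions to Gaussian models, algorithms may use real arithmetic and draw Gaussian variables.

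\begin{theorem}\label{thm:hard}
Assume the XOR hypothesis and fix $\varepsilon>0$. There are constants $\alpha,\beta,L,B,C$ with the following property. Consider the instances with $s=s_\star=p\le n^\varepsilon$ and $\Z\sim\mathcal N(0,I)$ that satisfy \eqref{eq:signal}--\eqref{eq:ID} with $\eps_n=C/n$. No randomized polynomial time estimator achieves
\[\PP\big\{\norm{\hat u-u_\star}\le n^{-1/3-\varepsilon}\big\}\ge2/3\]
on all these instances for all large $n$.
\end{theorem}

For small $\varepsilon$, SOD-SIM with $s=\lceil c_sp\rceil$ has error $O(n^{-1/3})$ on this class, and Algorithm~\ref{alg} has error $O(n^{-1/2+\varepsilon/2})$.

\subsection{Proof of Theorem~\ref{thm:main}}
The proof rests on the following inequality. It is a counterpart of \cite[Lemma 6]{dai}, with the isotonic regression applied to the index instead of the mean.

\begin{lemma}\label{lem:key}
Let $v,w\in\R^n$ and $a=w-\iso_v(w)$. For any non-decreasing $L$-Lipschitz $g$,
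\[\norm a\le\norm{w-v},\qquad\inner a{g(v)}\le0,\qquad\inner a{g(w)}\ge L^{-1}\dist(g(w),K_v)^2.\]
\end{lemma}
\begin{proof}
The first two claims hold because $v$ and $g(v)$ belong to $K_v$. Put $\hat w=\iso_v(w)$. Since $a$ sums to zero on each level set of $\hat w$, we have $\inner a{g(\hat w)}=0$. Hence
\[\inner a{g(w)}=\sum_i(w_i-\hat w_i)\big(g(w_i)-g(\hat w_i)\big)\ge L^{-1}\norm{g(w)-g(\hat w)}^2.\]
Finally, $g(\hat w)\in K_v$.
\end{proof}

Let $\mathcal M_t=\{u\in\mathcal N_t:\norm{u-u_\star}\le3\rho_t\}$, which is not random. Let $\mathcal G_t$ be the event that
\[n^{-1}|\inner{a(u,u')}\Z|\le\alpha L\rho_t^2/20\quad\text{for all }u,u'\in\mathcal M_t\text{ with }\norm{u-u'}\le4\rho_t.\]

\begin{lemma}\label{lem:halve}
If $\mathcal G_t$ holds, $\rho_t\ge2\eps_n$ and $\norm{u_t-u_\star}\le\rho_t$, then $\norm{u_{t+1}-u_\star}\le\rho_{t+1}$.
\end{lemma}
\begin{proof}
Write $\rho=\rho_t$. Choose $u^\circ\in\mathcal N_t$ with $\norm{u^\circ-u_\star}\le\lambda\rho$, and put $\mu^\circ=g_\star(\X u^\circ)$. Then $u^\circ\in\mathcal C_t\subset\mathcal M_t$ and $\norm{\mu^\circ-\mu_\star}\le L\sqrt{\beta n}\,\lambda\rho$. For $u,u'\in\mathcal C_t$, Lemma~\ref{lem:key} gives $\norm{a(u,u')}\le4\sqrt{\beta n}\,\rho$. Therefore
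\[\big|\mathcal T(u,u')-n^{-1}\inner{a(u,u')}{\mu^\circ}\big|\le4L\beta\lambda\rho^2+\frac{\alpha L\rho^2}{20}\le\frac9{80}\alpha L\rho^2.\]
By the second claim of Lemma~\ref{lem:key}, $\max_{u'\in\mathcal C_t}\mathcal T(u^\circ,u')\le\frac9{80}\alpha L\rho^2$.

Now let $u\in\mathcal C_t$ satisfy $\norm{u-u_\star}>\rho/2$. By \eqref{eq:ID},
\[\dist(\mu^\circ,K_{\X u})\ge L\sqrt n\,\rho\Big(\frac{\sqrt\alpha}2-\lambda\sqrt\beta\Big)\ge\frac{31}{64}L\sqrt{\alpha n}\,\rho.\]
The third claim of Lemma~\ref{lem:key} gives
\[\mathcal T(u,u^\circ)\ge\Big[\Big(\frac{31}{64}\Big)^2-\frac9{80}\Big]\alpha L\rho^2>\frac9{80}\alpha L\rho^2.\]
So $u$ is not the minimizer.
\end{proof}

It remains to control the events $\mathcal G_t$. Put $H=s\log(7ep/(\lambda s))$. Comparing volumes on each support gives $|\mathcal M_t|\le\binom ps(1+6/\lambda)^s\le e^H$. By \eqref{eq:noise} and a union bound,
\[\PP(\mathcal G_t^c)\le2\exp\left(2H-\frac{n\alpha^2L^2\rho_t^2}{12800\,\sigma^2\beta}\right).\]
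Define
\[\rho_*=\frac{120\,\sigma\sqrt\beta}{\alpha L}\sqrt{\frac{2H+\log(4/\delta)}n}.\]
If $\rho_t\ge2^j\rho_*$ with $j\ge0$, then $\PP(\mathcal G_t^c)\le2(\delta/4)^{4^j}$. Summing over $j$, with probability at least $1-\delta$ all events $\mathcal G_t$ with $\rho_t\ge\rho_*$ hold.

Let $t_*$ be the first $t$ with $\rho_t<\max(\rho_*,2\eps_n)$. Since $\norm{u_0-u_\star}\le2=\rho_0$, Lemma~\ref{lem:halve} gives $\norm{u_t-u_\star}\le\rho_t$ for all $t\le t_*$. The later steps have total length at most $\sum_{t\ge t_*}2\rho_t=4\rho_{t_*}$. Thus $\norm{u_t-u_\star}\le5\max(\rho_*,2\eps_n)$ for all $t\ge t_*$, which proves \eqref{eq:main}.\qed

\subsection{Proofs of Theorems~\ref{thm:sod} and~\ref{thm:random}}
We state three lemmas, whose proofs are in the appendix. Let $\Z^c=\Z-\bar Z\one$, which also satisfies \eqref{eq:noise}. Define
\begin{gather*}
e_u=\iso_{\X u}(\mu_\star+\Z^c)-\iso_{\X u}(\mu_\star),\\
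\Err_1=\sup_{d\in\Sp_{2s+s_\star}}\frac{|\inner{\X d}{\Z^c}|}n,\qquad
\Err_2=\sup_{u\in\Sp_s,\ d\in\Sp_{2s+s_\star}}\frac{|\inner{\X d}{e_u}|}n.
\end{gather*}

\begin{lemma}\label{lem:det}
Assume \eqref{eq:model}, \eqref{eq:signal}--\eqref{eq:ID} and \eqref{eq:tuning}. For any noise vector and all $t\ge0$, the SOD-SIM iterates satisfy
\[\norm{u_t-u_\star}\le\sqrt2\,r^t+\frac3{(1-r)(1-\sqrt{s_\star/s})}\Big(\eps_n+\frac{\Err_1+\Err_2}{\alpha L}\Big).\]
\end{lemma}

\begin{lemma}\label{lem:iso}
Assume \eqref{eq:model}, \eqref{eq:signal}, \eqref{eq:eig} and \eqref{eq:noise}. For a universal $C$, with probability at least $1-\delta$,
\[\Err_1\le C\sigma\sqrt\beta\,\kappa,\qquad\sup_{u\in\Sp_s}n^{-1/2}\norm{\iso_{\X u}(\Y)-\iso_{\X u}(\mu_\star)}\le C\Delta_n.\]
\end{lemma}

\begin{lemma}\label{lem:rand}
Assume \eqref{eq:model}, \eqref{eq:signal}, \eqref{eq:noise}, (R) and $\kappa\le1/2$. With probability at least $1-\delta$, we have $\Err_2\le C(\sigma+B)\kappa$, where $C$ depends only on $M$.
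\end{lemma}

The vector $e_u$ is the centered version of $\iso_{\X u}(\Y)-\iso_{\X u}(\mu_\star)$. So Lemma~\ref{lem:iso} and Cauchy--Schwarz give $\Err_2\le C\sqrt\beta\,\Delta_n$, and Lemma~\ref{lem:det} then proves Theorem~\ref{thm:sod}. Since $g_\star(\X u_t)\in K_{\X u_t}$, we also have
\[\norm{\iso_{\X u_t}(\mu_\star)-\mu_\star}\le L\sqrt{\beta n}\,\norm{u_t-u_\star},\]
and Proposition~\ref{prop:pred} follows by the triangle inequality.

Theorem~\ref{thm:random} is trivial if $\kappa$ is bounded below. Otherwise we apply Proposition~\ref{prop:ID}, the first bound of Lemma~\ref{lem:iso}, and Lemma~\ref{lem:rand}, each with $\delta/3$. Since $\kappa^2\log(e/\kappa)\le\kappa$ for $\kappa\le1$, Lemma~\ref{lem:det} gives the result.\qed

\section{Discussion}
Under the assumptions of \cite{dai}, not knowing the link changes the minimax rate for the index only through $\eps_n$. The exponent $1/3$ is nevertheless exact for SOD-SIM and, under the XOR hypothesis, for polynomial time methods in general. What removes it is regularity of the design. A Lipschitz link is enough in Theorem~\ref{thm:random}, while a linear link is not enough in Proposition~\ref{prop:sodlb}.

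Some questions remain. When $p=s^{1+o(1)}$, we do not know whether $\log(np)$ in Theorem~\ref{thm:sod} can be replaced by $\log(ep/s)$. Theorem~\ref{thm:hard} concerns sparsity that grows as a power of $n$, and it leaves open the best efficient rate when $s$ grows more slowly. We have not studied limiting distributions.

\appendix
\section{Additional proofs}
The positive constants $c,C$ may change from line to line. We write $\clip_T$ for truncation to $[-T,T]$.

To verify \eqref{eq:ID}, we count inversions. Call $(i,j)$ an \emph{inversion of size $\ell\ge0$} for $u$ if $X_i^\top u\ge X_j^\top u$ and $\mu_{\star j}-\mu_{\star i}\ge\ell$. In that case
\begin{equation}\label{eq:inv}
(f_i-\mu_{\star i})^2+(f_j-\mu_{\star j})^2\ge\ell^2/2\quad\text{for every }f\in K_{\X u}.
\end{equation}

We use the following standard facts. For a bounded set $0\in\mathcal F\subset\R^n$, let $w(\mathcal F)$ be its Gaussian width, $N(\mathcal F,\eps)$ its covering number, and $\textnormal{rad}(\mathcal F)$ the supremum of the norms of its elements.
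\begin{itemize}
\item[(F1)] Under \eqref{eq:noise}, with probability at least $1-2e^{-y}$,
\[\sup_{f\in\mathcal F}\inner f\Z\le C\sigma\big(w(\mathcal F)+\sqrt y\,\textnormal{rad}(\mathcal F)\big).\]
Also $w(\mathcal F)\le C\int_0^{\textnormal{rad}(\mathcal F)}\sqrt{\log N(\mathcal F,\eps)}\,d\eps$. These are the inequalities of Talagrand and Dudley \cite[Chapter 8]{vershynin}.
\item[(F2)] The non-decreasing vectors in $[-B,B]^n$ have $\log N\le CB\sqrt n/\eps$ \cite[Theorem 2.7.5]{vw}. The non-decreasing vectors of norm at most one have width at most $\sqrt{\log(en)}$ \cite{almt}.
\item[(F3)] A class $\mathcal A$ of sets of VC dimension at most $V$ has $L_2$ covering numbers at most $(C/\eps)^{CV}$ under every probability measure. If $P_n$ is the empirical measure of $n$ independent draws from $P$, then with probability at least $1-e^{-y}$,
\[\sup_{A\in\mathcal A:\,P(A)\le q}|P_n(A)-P(A)|\le C\big(\sqrt{qz/n}+z/n\big),\qquad z=V\log(e/q)+y.\]
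This combines the local maximal inequality with Bousquet's inequality \cite[Chapter 3]{gine}.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:det}}
We follow \cite[Lemmas 1--3]{dai}. We keep the inner product in $\Err_2$ intact, and we check that the iterates stay in the hemisphere around $u_\star$. Put $\gamma=\sqrt{s_\star/s}$. We use two published inequalities, \cite[Lemma 1]{liu} and \cite[Lemma 6]{dai}. For all $z\in\R^p$ and $v\in\R^n$,
\begin{align}
\inner{z-\Psi_s(z)}{u_\star-\Psi_s(z)}&\le\tfrac\gamma2\norm{u_\star-\Psi_s(z)}^2,\label{eq:LB}\\
\inner{\X u_\star}{\mu_\star-\iso_v(\mu_\star)}&\ge L^{-1}\norm{\mu_\star-\iso_v(\mu_\star)}^2.\label{eq:coco}
\end{align}
Let $\mathcal E=\Err_1+\Err_2$ and $Q=\eps_n+\mathcal E/(\alpha L)$. Since all distances are at most $2$, we may assume $Q<\frac23(1-r)(1-\gamma)$. In particular $\eps_n<2$ and $\mathcal E<\alpha L$.

\paragraph{Initialization}
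Let $b=n^{-1/2}\norm{\mu_\star-\bar\mu_\star\one}$. Condition \eqref{eq:ID} at $-u_\star$ gives $b\ge2L\sqrt\alpha$. Put $z=n^{-1}\X^\top(\Y-\bar Y\one)$. By \eqref{eq:coco} with $v=\one$, we have $\inner z{u_\star}\ge b^2/L-\mathcal E$. By \eqref{eq:eig}, $\norm{\Psi_s(z)}\le\sqrt\beta\,b+\mathcal E$.

Each discarded entry of $z$ is at most $\norm{\Psi_s(z)}/\sqrt s$ in magnitude, and $\norm{u_\star}_1\le\sqrt{s_\star}$. Also $\gamma<\alpha/\beta$ by \eqref{eq:tuning}, so $\gamma\sqrt\beta\le\sqrt\alpha\le b/(2L)$. Thus
\[\inner{\Psi_s(z)}{u_\star}\ge\frac{b^2}L-\gamma\sqrt\beta\,b-2\mathcal E\ge\frac{b^2}{2L}-2\mathcal E\ge2\alpha L-2\mathcal E>0.\]
Hence $\norm{u_0-u_\star}\le\sqrt2$.

\paragraph{One step}
Let $u=u_t$ satisfy $\inner u{u_\star}\ge0$. Put $R_0=\mu_\star-\iso_{\X u}(\mu_\star)$ and $R=\Y-\iso_{\X u}(\Y)$, so that $R=R_0+\Z^c-e_u$. Let $\tilde u=u+\frac\eta n\prp u\X^\top R$ and $\bar u=\Psi_s(\tilde u)$.

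Since $u\in\Sp_s$ and $\inner{\tilde u}u=1$, we have $\norm{\bar u}\ge1$. So $u_{t+1}$ is the projection of $\bar u$ onto the unit ball, and $\norm{u_{t+1}-u_\star}\le\norm{\bar u-u_\star}$. Expanding the square and using \eqref{eq:LB},
\[(1-\gamma)\norm{\bar u-u_\star}^2\le\norm{u-u_\star}^2-\norm{\bar u-u}^2+\frac{2\eta}n\inner R{\X\prp u(\bar u-u_\star)}.\]
The part $\Z^c-e_u$ of $R$ contributes at most $2\eta\mathcal E\norm{\bar u-u_\star}$. For the other part, \eqref{eq:coco} and $\inner{R_0}{\X u}\le0$ give
\begin{align*}
\inner{R_0}{\X\prp u(\bar u-u_\star)}&=\inner{R_0}{\X\prp u(\bar u-u)}-\inner{R_0}{\X u_\star}+\inner u{u_\star}\inner{R_0}{\X u}\\
&\le\sqrt{\beta n}\,\norm{R_0}\norm{\bar u-u}-\frac{\norm{R_0}^2}L\le\frac{L\beta n}2\norm{\bar u-u}^2-\frac{\norm{R_0}^2}{2L}.
\end{align*}
As $\eta L\beta\le1$, we obtain
\[(1-\gamma)\norm{\bar u-u_\star}^2\le\norm{u-u_\star}^2-\frac\eta{Ln}\norm{R_0}^2+2\eta\mathcal E\norm{\bar u-u_\star}.\]
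By \eqref{eq:ID}, the first two terms on the right sum to at most $\max\{(1-\alpha\eta L)\norm{u-u_\star}^2,\eps_n^2\}$. Solving the quadratic inequality and using $\eta\le1/(\alpha L)$,
\[\norm{u_{t+1}-u_\star}\le r\norm{u_t-u_\star}+\frac{2Q}{1-\gamma}.\]
The last term is below $\sqrt2(1-r)$. By induction $\norm{u_t-u_\star}\le\sqrt2$, that is $\inner{u_t}{u_\star}\ge0$, for every $t$. So the recursion holds at every step, and summing it proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:iso}}
Take a $1/2$-net of the unit sphere on each support of size $\min(2s+s_\star,p)$. These nets have $e^{CD}$ points in total, and $\Err_1$ is at most twice the maximum over them. A union bound gives the first claim.

For the second claim, fix $v$, and put $f=\iso_v(\mu_\star)\in[-B,B]^n$ and $e=\iso_v(\Y)-f$. Projections onto convex sets satisfy $\norm e^2\le\inner e\Z$. As in \cite{chatterjee}, we localize to
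\[\mathcal F_\rho=\{h-f:h\in K_v,\ \norm{h-f}\le\rho\}.\]
If $\norm e>\rho$, then $\rho e/\norm e\in\mathcal F_\rho$, and its inner product with $\Z$ exceeds $\rho^2$.

Write $h-f=(\clip_Bh-f)+(h-\clip_Bh)$. Both terms have norm at most $\rho$, and the second belongs to $K_v$. By (F1) and (F2),
\[w(\mathcal F_\rho)\le C\sqrt{B\rho}\,n^{1/4}+\rho\sqrt{\log(en)}.\]
So by (F1), with probability at least $1-2e^{-y}$,
\[\norm e\le C\big[(\sigma^2B)^{1/3}n^{1/6}+\sigma\sqrt{\log(en)+y}\,\big].\]

The cone $K_{\X u}$ is determined by the signs of the $N=\binom n2$ linear forms $(X_i-X_j)^\top u$. On one support, these have at most $\sum_{k\le s}2^k\binom Nk\le n^{2s}$ sign patterns. So there are at most $(n^2p)^s$ cones. A union bound with $y=s\log(n^2p)+\log(4/\delta)$ finishes the proof.\qed

\subsection{Proofs for random design}
Let $P$ be the law of $X$ and $P_n$ the empirical measure. Let $\mathcal A$ consist of intersections of at most four open or closed halfspaces with normals in $\Sp_{2s+s_\star}$. Choose $T=C\sqrt{\log(e/\kappa)}$ with $C$ large, depending on $M$, so that every term $e^{-cT^2}$ below is at most $\kappa^2$.

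\subsubsection{Supporting lemma}
\begin{lemma}\label{lem:events}
Assume (R1), \eqref{eq:noise} and $\kappa\le1$. With probability at least $1-\delta$, the following hold for all $A\in\mathcal A$ and $d\in\Sp_{2s+s_\star}$.
\begin{itemize}
\item[(a)] $|P_n(A)-P(A)|\le C\kappa(P(A)+\kappa^2)^{1/4}$.
\item[(b)] If $P(A)\ge C\kappa^2\log(e/\kappa)$, then $P_n(A)\ge P(A)/2$.
\item[(c)] $\norm{\X d}\le C\sqrt n$ and $\norm{\X d-\clip_T(\X d)}\le C\sqrt n\,\kappa$.
\item[(d)] $|\sum_{i:X_i\in A}Z_i^c|\le C\sigma n\kappa P_n(A)^{1/4}$ and $\norm{\Z^c}\le C\sigma\sqrt n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $k=\min(2s+s_\star,p)$. By Sauer's lemma, $\mathcal A$ has at most $[\binom pk(eN/(k+1))^{k+1}]^4$ traces on $N>k$ points. So its VC dimension is at most $CD$.

Apply (F3) for each $q=2^{-j}$, with $y=j+\log(C/\delta)$. Uniformly in $A$, and with $q=\max(P(A),\kappa^2)$, we get
\[|P_n(A)-P(A)|\le C\kappa\sqrt{q\log(e/q)}+C\kappa^2\log(e/q).\]
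This implies (a) and (b).

For (d), condition on $\X$. The indicator vectors of sets with $P_n(A)\le q$ have norm at most $\sqrt{nq}$. By (F1) and (F3), their width is at most $C\sqrt{nqD\log(e/q)}$. Apply (F1) to these vectors and their negatives, with the same values of $q$ and $y$, and use $\sqrt{q\log(e/q)}\le Cq^{1/4}$. The bound on $\norm{\Z^c}$ is (F1) for the unit ball.

For (c), let $T'\in\{0,T\}$. The map $d\mapsto\norm{(|\X d|-T')_+}$ is convex. On each support, the unit ball lies in the convex hull of twice a $1/2$-net of the sphere. So it suffices to bound $\norm{(2|\X d|-T')_+}$ at $e^{CD}$ fixed unit vectors. By (R1) and Cauchy--Schwarz,
\[\E\exp\big(c(2|X^\top d|-T')_+^2\big)\le1+Ce^{-cT'^2}.\]
Markov's inequality and a union bound then bound all the squared norms by $Cn(\kappa^2+e^{-cT'^2})$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:ID}}
Lemma~\ref{lem:events}(c) gives \eqref{eq:eig}. For \eqref{eq:ID}, write $u=\cos\theta\,u_\star+\sin\theta\,b$, where $\theta\in(0,\pi]$ and $b\in\Sp_{2s+s_\star}$ is orthogonal to $u_\star$. Put $h=\norm{u-u_\star}/3$ and $I_j=(jh,(j+1)h]$.

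For each $j$ such that $I_j$ meets $[-\tau,\tau]$, consider the rectangles
\[I_{j-1}\times[1,2]\quad\text{and}\quad I_{j+1}\times[-2,-1]\]
in the coordinates $(x^\top u_\star,x^\top b)$. All these rectangles are disjoint, and each has probability at least $h/M$ by (R3). If $3h\ge C\kappa^2\log(e/\kappa)$, then each contains at least $nh/(2M)$ rows, by Lemma~\ref{lem:events}(b).

A point $x$ of the first rectangle and a point $x'$ of the second satisfy
\[(x-x')^\top u\ge2\sin\theta-3h\max(\cos\theta,0)\ge0,\]
because $2\sin\theta\ge\theta\ge3h$ when $\theta\le\pi/2$. So they form an inversion of size $\ell_j=g_\star((j+1)h)-g_\star(jh)$. There are at most $(2\tau+2)/h$ values of $j$, and $\sum_j\ell_j\ge\nu$. By \eqref{eq:inv} and Cauchy--Schwarz,
\[\dist(\mu_\star,K_{\X u})^2\ge\frac{nh}{4M}\sum_j\ell_j^2\ge\frac{n\nu^2\norm{u-u_\star}^2}{72M(\tau+1)}.\]
This is \eqref{eq:ID}, and the event used does not depend on $u_\star$.\qed

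\subsubsection{Proof of Lemma~\ref{lem:rand}}
Work on the event of Lemma~\ref{lem:events}, and fix $u$ and $d$. Put $v=\X u$, $f=\iso_v(\mu_\star)$, $\hat f=\iso_v(\mu_\star+\Z^c)$ and $e=\hat f-f$. Let $\psi=\psi_{u,d}$ and $\psi_T=\psi\circ\clip_T$. As in \cite{bgh}, we center the covariate at its conditional mean given the index:
\[\X d=\big(\X d-\clip_T(\X d)\big)+\psi_T(v)+\xi.\]
Here $\xi_i=\xi(X_i)$, with $\xi(x)=\clip_T(x^\top d)-\psi_T(x^\top u)$. We bound the inner product of each term with $e$.

\paragraph{The tail}
Since $\norm e\le\norm{\Z^c}$, parts (c) and (d) of Lemma~\ref{lem:events} bound the first inner product by $C\sigma n\kappa$.

\paragraph{The conditional mean}
We use a weighted form of Marshall's inequality \cite{marshall}. Let $F_n(t)=P_n\{x^\top u\le t\}$ and $S_t(z)=n^{-1}\sum_{i:v_i\le t}z_i$. The cumulative sum diagram $\Gamma_z$ is the piecewise linear function on $[0,1]$ through the points $(F_n(t),S_t(z))$. Its greatest convex minorant is $\Gamma_{\iso_v(z)}$ \cite{rwd}.

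By part (d) and $\sum_iZ_i^c=0$, we have $|\Gamma_{\Z^c}|\le\omega$, where
\[\omega(y)=C\sigma\kappa\min(y,1-y)^{1/4}.\]
Because $\omega$ is concave, $\Gamma_f-\omega$ is a convex minorant of $\Gamma_{\mu_\star+\Z^c}$. Hence $\Gamma_{\hat f}\ge\Gamma_f-\omega$, and symmetrically $\Gamma_f\ge\Gamma_{\hat f}-\omega$. Thus $|S_t(e)|\le\omega(F_n(t))$ for all $t$, and in particular $\sum_ie_i=0$.

By (R1) and part (a), $\min(F_n(t),1-F_n(t))\le C(e^{-ct^2}+\kappa)$. Summation by parts and (R2) now give
\[\frac{|\inner{\psi_T(v)}e|}n=\left|\int_{-T}^T\psi'(t)S_t(e)\,dt\right|\le C\sigma\kappa\int_{-T}^T(1+t^2)(e^{-ct^2}+\kappa)^{1/4}dt\le C\sigma\kappa.\]
The last step uses $\kappa^{1/4}T^3\le C$.

\paragraph{The centered part}
Let $A=\{x^\top u>t\}$ with $t\in[-\infty,\infty)$. The function $(x^\top d-\psi(x^\top u))1_A$ has mean zero under $P$. So (R1) and (R2) give $|P(\xi1_A)|\le Ce^{-cT^2}\le C\kappa$. Next,
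\begin{align*}
\clip_T(y)&=\int_0^T\big(1\{y>z\}-1\{y<-z\}\big)\,dz,\\
\psi_T(y)&=\psi(0)+\int_0^T\big(\psi'(z)1\{y>z\}-\psi'(-z)1\{y<-z\}\big)\,dz.
\end{align*}
Applying part (a) under the integrals,
\[|(P_n-P)(\xi1_A)|\le C\kappa\Big(1+\int_0^T(1+z^2)(e^{-cz^2}+\kappa^2)^{1/4}dz\Big)\le C\kappa.\]
So $|P_n(\xi1_A)|\le C\kappa$ for all such $A$. Put $B'=B+\sigma$. Integrating over upper level sets shows that $|\inner\xi h|\le CB'n\kappa$ for every $h\in K_v\cap[-B',B']^n$. This applies to $f$ and to $\clip_{B'}\hat f$.

It remains to treat $\hat f-\clip_{B'}\hat f$. The set $I=\{i:\hat f_i>B'\}$ is cut out by a halfspace and is a union of level sets of $\hat f$. So $\sum_I\hat f_i=\sum_I(\mu_{\star i}+Z_i^c)$, and part (d) yields
\[\sigma|I|+\sum_{i\in I}(\hat f_i-B')\le C\sigma n\kappa(|I|/n)^{1/4}.\]
This gives first $|I|/n\le C\kappa^{4/3}$, and then $\sum_I(\hat f_i-B')\le C\sigma n\kappa^{4/3}$. The entries below $-B'$ are treated in the same way. Since $\norm\xi_\infty\le CT$ and $T\kappa^{1/3}\le C$, this last contribution is at most $C\sigma n\kappa$. Adding the bounds proves the lemma.\qed

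\subsubsection{Verification of Examples 1 and 2}\label{app:examples}
In both examples (R1) is immediate. Condition (R3) holds for any $\tau$, with a constant depending on $\tau$. Moreover,
\[\textnormal{Var}(g_\star(X^\top u_\star))\le\big(g_\star(\tau)-g_\star(-\tau)\big)^2+4B^2\,\PP\{|X^\top u_\star|>\tau\}.\]
So a lower bound on the variance supplies $\tau$ and $\nu$. It remains to check (R2).

In Example 1, $\psi_{a,b}(t)=\sum_k\pi_k(t)\ell_k(t)$. Here each $\ell_k$ is affine with bounded coefficients, and $\pi_k(t)$ is the posterior probability of component $k$. The logarithmic derivative of each component density of $X^\top a$ is bounded by $C(1+|t|)$. Hence $|\pi_k'(t)|\le C(1+|t|)\pi_k(t)$, and (R2) follows.

In Example 2, decompose $G\sim\mathcal N(0,\Sigma)$ as $(G^\top a)z+G'$, where $z=\Sigma a/(a^\top\Sigma a)$ and $G'$ is independent of $G^\top a$. Then
\[\psi_{a,b}(t)=t\,z^\top b+\frac{\E[b^\top G'\,h(u_\star^\top(tz+G'))]}{\E[h(u_\star^\top(tz+G'))]}.\]
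The fraction is bounded and Lipschitz in $t$, which gives (R2).

\subsection{Proofs of Propositions~\ref{prop:minimax} and~\ref{prop:sodlb}}
\subsubsection{Supporting lemma}
Let $\Xi$ be a multiset in $\{\pm1\}^{p-1}$ that is closed under negation, and whose uniform distribution has $4$-wise independent coordinates. Let $1/h$ be an even integer. A \emph{grid of mesh $h$} consists of equally many copies of the rows $(t,\xi)$, for $t\in t_0+\{h,2h,\dots,1\}$ and $\xi\in\Xi$. For $p=2$ we take $\Xi=\{\pm1\}$.

\begin{lemma}\label{lem:grid}
Suppose that $\X$ contains a grid of mesh $h$ with $n_0$ rows, and that the mean at its row $(t,\xi)$ is $t$. Then every unit vector $u$ with $\norm{u-e_1}\ge h$ satisfies
\[\dist(\mu_\star,K_{\X u})^2\ge n_0\norm{u-e_1}^2/1400.\]
\end{lemma}
\begin{proof}
Write $u=(u_1,u')$. Let $\ell$ be the largest multiple of $h$ not exceeding $\min(\norm{u-e_1},1/2)$, so that $\ell\ge\norm{u-e_1}/4$. We have $\ell u_1\le\norm{u'}$, because $\norm{u'}/u_1\ge\norm{u-e_1}$ when $u_1>0$.

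By the Paley--Zygmund inequality and symmetry, at least $3/32$ of the $\xi\in\Xi$ satisfy $\inner\xi{u'}\ge\norm{u'}/2$. For these $\xi$, the rows $(t,\xi)$ and $(t+\ell,-\xi)$ form an inversion of size $\ell$. This gives at least $3n_0/64$ inversions, with each row used at most twice. Now apply \eqref{eq:inv}.
\end{proof}

We call $g$ a \emph{staircase} for the grid if $g(t')=t$ whenever $t$ is a grid value and $|t'-t|\le h/3$. Linear interpolation between these flat pieces has slope $3$.

\subsubsection{Proof of Proposition~\ref{prop:minimax}}
For (a), put $k=s_\star-1$, and choose $k$ disjoint groups of $J=\lfloor(p-1)/k\rfloor$ coordinates among the last $p-1$. Consider the vectors $\omega$ with a single entry $\pm1$ in each group and zeros elsewhere. By the Gilbert--Varshamov bound, there are $N\ge\max\{2,(2J)^{k/6}\}$ of them that pairwise differ in at least $k/4$ groups. Thus $\log N\ge cs_\star\log(ep/s_\star)$.

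For $\rho\le1$, the indices $(\sqrt{1-\rho^2},\rho\omega/\sqrt k)$ have pairwise distances in $[\rho/2,2\rho]$. The Kullback--Leibler divergences between their models are at most $K=2L^2\beta n\rho^2/\sigma^2$. By Birg\'e's lemma \cite[Corollary 2.18]{massart}, every test succeeds with probability at most $\max\{2e/(2e+1),K/\log N\}$ under one of the models. Take the largest $\rho\le1$ with $K\le\frac12\log N$.

For (b), let the whole design be a grid with $t_0=0$. Let $g$ be a staircase that is constant outside the range of the grid. Take $u_\star\propto(1,\pm h/3)$ and $g_\star(y)=g(\sqrt{1+h^2/9}\,y)$. For either sign, the mean at $(t,\xi)$ is $t$. If $\norm{u-u_\star}\ge2h$, then $\norm{u-e_1}\ge\norm{u-u_\star}/2\ge h$. So Lemma~\ref{lem:grid} gives \eqref{eq:ID}. The other conditions are immediate.\qed

\subsubsection{Proof of Proposition~\ref{prop:sodlb}}
Let $m$ be large, and let $b,\vartheta\in(0,1)$ be small constants chosen below. The design has two parts. The first is a grid with $t_0=-3$, one copy of each row, and $1/h\sim\vartheta m^3$. The second has $m^2$ copies of each of the points
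\[P_j=(4j/m,\ 1),\qquad Q_j=((4j+b)/m,\ -1),\qquad j=1,\dots,m.\]
So $2m^3\le n\le4m^3$. Let $g_\star$ be a smooth monotone $1$-Lipschitz link, bounded by $7$ and equal to the identity on $[-6,6]$. Condition \eqref{eq:eig} holds with $\beta=26$, and Lemma~\ref{lem:grid} gives \eqref{eq:ID} with $\eps_n=h$.

Consider $u=(\cos\theta,\sin\theta)$ with $|\theta|\le c_1/m$, where $c_1\le b/4$. The order of $\X u$ puts the grid first, followed by $P_1,Q_1,P_2,Q_2,\dots$. Fix such a $u$, and put $\hat f=\iso_{\X u}(\Y)$ and $R_u=\Y-\hat f$. Let $\mathbf t$ and $\mathbf w$ be the two columns of $\X$.

The averages of $\Y$ at the points $P_i,Q_i$ are independent, with standard deviation $1/m$. For a fixed $j$, consider three independent events:
\begin{itemize}
\item every such average up to and including $P_j$ is at most $4j/m$;
\item every such average from $Q_j$ onward is at least $(4j+1)/m$;
\item every final segment of the ordered grid has a negative sum of responses.
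\end{itemize}
With $\Phi$ the standard normal distribution function, the first two hold together with probability at least $\Phi(0)\Phi(-1)\prod_{l\ge1}\Phi(3l)^4$. The third has probability at least $1-\sum_{l\ge1}e^{-2l}$, since the means on the grid are at most $-2$. So all three hold with probability at least a universal $c_0>0$.

On these events, the min-max formula for isotonic regression \cite{rwd} gives $\hat f(Q_j)-\hat f(P_j)\ge1/m$. This difference is never negative, so its expectation is at least $c_0/m$. Hence the second part of the design contributes at least $(c_0-b)m^2$ to $\E\inner{\mathbf w}{R_u}=\E\inner{\mathbf w}{\mu_\star-\hat f}$.

By Lemma~\ref{lem:iso} and $\dist(\mu_\star,K_{\X u})\le\norm{\X(u-e_1)}$, we have $\E\norm{\hat f-\mu_\star}\le C\sqrt m$ with $C$ universal. So the grid contributes at most $C\sqrt\vartheta\,m^2$ in absolute value. Choosing $b$ and $\vartheta$ small gives $\E\inner{\mathbf w}{R_u}\ge c_0m^2/2$.

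The map $\Z\mapsto\inner{\mathbf w}{R_u}$ is $\sqrt n$-Lipschitz, and there are at most $n^4$ cones $K_{\X u}$. By Gaussian concentration, with probability tending to one, $\inner{\mathbf w}{R_u}\ge c_0m^2/4$ for all $u$ in the arc. With probability tending to one we also have $|\inner{\mathbf t}{R_u}|\le\norm{\mathbf t}\norm\Y\le Cn$. For small $c_1$, the tangential component of the update direction therefore satisfies
\[n^{-1}\big(\cos\theta\,\inner{\mathbf w}{R_u}-\sin\theta\,\inner{\mathbf t}{R_u}\big)\ge c_0/(64m).\]
As $\Psi_s$ is the identity here, each step from the arc increases $\theta$ by at least $\arctan(\eta c_0/(64m))$ and by less than $\pi/2$. So the iterates lie outside the arc infinitely often. Since $c_1/m\asymp n^{-1/3}$, the claim follows.\qed

\subsection{Proof of Theorem~\ref{thm:hard}}
We turn each XOR equation into a group of rows whose means share an unknown shift. The shift is hidden by moment matching, as in \cite{lns}, and is generated by a rejection kernel, as in \cite{bbh}.

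Fix an integer $J\ge\max(3,1/\varepsilon)$ and put $m=q^J$. Let $k-1$ be the odd arity supplied by the hypothesis. Constants may depend on $J$ and $k$, and $q$ is large.

\paragraph{Step 1: Distributions for the shifts}
Take the nodes $1+iH$ for $0\le i\le J$, and put $A=1+JH$. Let $c_i$ be the value at $0$ of the $i$th Lagrange basis polynomial for these nodes. Then $c_0>0$, and $c_i\to0$ as $H\to\infty$ for $i\ge1$. Fix $H$ so large that $|c_i|\le1/(k(J+1))$ for $i\ge1$ and $A\ge50k$.

For $\theta\in[1/k,1]$, let $\pi_\theta$ give mass $(1-\theta)c_i+\theta/(J+1)$ to the $i$th node. This is a probability measure on $[1,A]$. Let $\pi_0$ be the point mass at $0$. By exactness of Lagrange interpolation,
\begin{equation}\label{eq:moments}
\pi_\theta\text{ and }(1-\theta)\pi_0+\theta\pi_1\text{ have the same first $J$ moments.}
\end{equation}

\paragraph{Step 2: The design}
Add a uniformly random new element to each $C_j$. Let $\xi_j\in\{0,\pm1\}^q$ have independent random signs on this enlarged set, and zeros elsewhere. The $\xi_j$ are independent uniform signed $k$-sets, independent of $x$. Put
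\[w_j=k+\inner{\xi_j}x\in\{0,2,\dots,2k\},\qquad\chi_j=\prod_{i\in C_j}\xi_{ji}x_i.\]
Given $x$ and $\xi_j$, the added element is uniform on the support of $\xi_j$. Let $\theta_j$ be the conditional probability that $\chi_j=1$.

If $w_j=0$, all $k$ products $\xi_{ji}x_i$ equal $-1$, so $\theta_j=0$ because $k-1$ is odd. Otherwise $\theta_j\ge1/k$. Indeed, either all the products equal $1$, or both signs occur and deleting one of them leaves parity $1$.

Set $p=q+1$ and
\[\Lambda=q^{-J-1},\qquad\Delta=\Lambda/(A+1),\qquad\omega=\Delta q^{1-2J},\qquad N=q^{2J}.\]
For $j\le m$, define a set of $N$ points in $[0,1)$ by
\[G_j=\{((j-1)q+i)\Lambda+l\omega:\ 0\le i<q,\ 0\le l<q^{2J-1}\}.\]
It consists of $q$ runs of length $\Delta$, repeated with period $\Lambda$. For each $t\in G_j$, the design has an \emph{anchor} row $(t,0)$ and a \emph{probe} row $(t+k\Delta,\sqrt q\,\xi_j)$.

We also include a grid with $t_0=-3$ and mesh $h\in[3\Delta\sqrt q,4\Delta\sqrt q]$. We use an efficiently constructible $\Xi$ of size $O(q^2)$ \cite{abi}. One copy of the grid has $O(q^{J+5/2})$ rows, and we repeat it until it has between $mN$ and $2mN$ rows. Then $3q^{3J}\le n\le4q^{3J}$ and $p\le n^\varepsilon$. The design is computed without knowledge of $x$.

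\paragraph{Step 3: The index and the link}
Let $d=\Delta x/\sqrt q$ and $u_\star=(1,d)/\sqrt{1+\Delta^2}$. Given $x$ and the design, draw $z_j\sim\pi_{\theta_j}$ independently. Thus $z_j=0$ if $w_j=0$, and $z_j\in[1,A]$ otherwise.

We define a function $g$ as follows. It is a staircase for the grid, and $g(1)=1$. For each starting point $t'$ of a run of $G_j$ and each $y\in[0,\Delta]$,
\[g(t'+y)=t'+y,\qquad g(t'+w_j\Delta+y)=t'+z_j\Delta+y.\]
We interpolate linearly in the gaps and extend by constants. When $w_j\ne0$, the two gaps in each period have slopes $(z_j-1)/(w_j-1)$ and $(A-z_j)/(A-w_j)$, and both lie in $[0,A]$. So $g$ is non-decreasing and $A$-Lipschitz. The link $g_\star(y)=g(\sqrt{1+\Delta^2}\,y)$ satisfies \eqref{eq:signal} with $L=2A$ and $B=3$.

For $\xi\in\Xi$ we have $|\inner\xi d|\le h/3$. Hence the anchor and grid rows labeled $t$ have mean $t$. The probe labeled $t\in G_j$ has mean $g(t+w_j\Delta)=t+z_j\Delta$.

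\paragraph{Step 4: The design conditions}
Define
\[\widehat\Sigma=\frac qm\sum_j\xi_j\xi_j^\top,\qquad\widehat\Sigma_0=\frac qm\sum_{j:w_j=0}\xi_j\xi_j^\top.\]
Given $x$, we have $\E\widehat\Sigma=kI$ and $\E\widehat\Sigma_0\succeq2^{-k}k(1-\frac{k-1}{q-1})I$. For both matrices, the expected squared Frobenius distance from the mean is at most $q^2k^2/m\to0$. So with probability tending to one, $\widehat\Sigma\preceq2kI$ and $\widehat\Sigma_0\succeq2^{-k}I$. The first bound gives \eqref{eq:eig} with a constant $\beta$.

If $\norm{u-e_1}\ge h$, then $\norm{u-u_\star}\le2\norm{u-e_1}$, and Lemma~\ref{lem:grid} gives the inequality in \eqref{eq:ID}.

Otherwise $u\propto(1,d+\zeta)$ with $\norm{u-u_\star}\le\norm\zeta\le3h$. Take $j$ with $w_j=0$. Under the index $(1,d+\zeta)$, the anchor labeled $t$ lies at $t$ and the probe labeled $t$ lies at $t+\ell_j$, where
\[\ell_j=\sqrt q\,\inner{\xi_j}\zeta,\qquad|\ell_j|\le12\sqrt k\,q\Delta\le q\Lambda/2.\]
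Both rows have mean $t$.

Suppose $|\ell_j|\ge\omega$. If $|\ell_j|\ge\Lambda$, let $\ell'$ be the largest multiple of $\Lambda$ not exceeding $|\ell_j|$. If not, let $\ell'$ be the largest multiple of $\omega$ not exceeding $\min(|\ell_j|,\Delta/2)$. In both cases $\ell'\ge|\ell_j|/(4A+4)$, and $t+\ell'\in G_j$ for at least half of the $t\in G_j$.

For $\ell_j>0$, pair the probe $t$ with the anchor $t+\ell'$. For $\ell_j<0$, pair the anchor $t$ with the probe $t+\ell'$. These are disjoint inversions of size $\ell'$. By \eqref{eq:inv},
\[\dist(\mu_\star,K_{\X u})^2\ge cN\sum_{j:w_j=0}(\ell_j^2-\omega^2)\ge cNm\big(2^{-k}\norm\zeta^2-\omega^2\big).\]
Since $\omega\asymp1/n$, condition \eqref{eq:ID} holds with a constant $\alpha$ and $\eps_n=C/n$.

\paragraph{Step 5: Generating the responses}
Put $\rho=\sqrt N\Delta=1/((A+1)q)$, and let $\phi$ be the standard normal density. Define
\[f_-=\phi,\qquad f_+(y)=\int\phi(y-\rho z)\,\pi_1(dz),\qquad\tilde f_\pm=\frac{9f_\pm-f_\mp}8.\]
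Then $\frac9{10}\tilde f_\pm+\frac1{10}\tilde f_\mp=f_\pm$. On $[-q,q]$ we have $f_+/f_-\in[e^{-3/2},e]$, so $0\le\tilde f_\pm\le4\phi$ there. We can therefore sample from the normalized restrictions of $\tilde f_\pm$ to $[-q,q]$ by rejection. These differ from $\tilde f_\pm$ by $O(e^{-q^2/4})$ in $L_1$.

The known sign $b_j\prod_{i\in C_j}\xi_{ji}$ equals $\chi_j$, flipped with probability $1/10$. Draw $y_j$ from the restricted density with that sign. Given $x$ and the design, the $y_j$ are independent, with densities within $O(e^{-q^2/4})$ of $(1-\theta_j)f_-+\theta_jf_+$ in $L_1$.

Expand $\phi(y-\rho z)$ in $z$ to order $J$. For $z\in[0,A]$, the remainder has $L_1$ norm at most $C(\rho A)^{J+1}\le Cq^{-J-1}$. By \eqref{eq:moments}, the law of $y_j$ is thus within $Cq^{-J-1}$, in total variation, of the law of $\rho z_j+\mathcal N(0,1)$. Summed over the $q^J$ values of $j$, the error is $O(1/q)$.

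Now draw an independent standard normal $\varepsilon_i$ for each row. At an anchor or grid row labeled $t$, put $Y_i=t+\varepsilon_i$. At a probe labeled $t\in G_j$, put
\[Y_i=t+y_j/\sqrt N+\varepsilon_i-\bar\varepsilon_j,\]
where $\bar\varepsilon_j$ is the average of $\varepsilon$ over the $N$ probes of $G_j$. If $y_j=\rho z_j+\mathcal N(0,1)$, these probe responses are independent with variance one and means $t+z_j\Delta$. So, up to total variation $O(1/q)$, the triple $(x,\X,\Y)$ has the law obtained by drawing the link as in Step 3 and then sampling from \eqref{eq:model} with $\Z\sim\mathcal N(0,I)$.

\paragraph{Step 6: Recovering $x$}
Suppose that the estimator in the theorem exists. By Steps 3--5, applying it to $(\X,\Y)$ gives
\[\norm{\hat u-u_\star}\le n^{-1/3-\varepsilon}\le q^{-J-3}\]
with probability at least $2/3-o(1)$. The last $q$ entries of $u_\star$ have signs $x$ and magnitude of order $q^{-J-3/2}$. For large $q$, the signs of the corresponding entries of $\hat u$ therefore equal $x$. The whole procedure runs in time polynomial in $q$, which contradicts the XOR hypothesis.\qed

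\end{document}
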